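# Finite and infinite support for isomorphisms: deciding when two orbit-finite structures are the same

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two orbit-finite nominal structures can be isomorphic although every isomorphism between them has infinite support. Whether isomorphism is decidable has been an open problem, even for equality atoms. We prove that it is decidable for equality atoms, ordered atoms, the Rado graph and all random ordered relational structures. The proof replaces an infinitely supported isomorphism by a bounded sequence of equivariant maps that change the atoms. It rests on a general bound on quantifier alternation over Ramsey structures. We also construct a finitely bounded homogeneous Ramsey structure over which isomorphism is undecidable. It follows that first-order interdefinability of reducts of finitely bounded homogeneous Ramsey structures is undecidable when the base structure is part of the input.

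## 1. Introduction

Gabbay [G] asked how much of the support structure of a nominal model is visible to logic. He showed that in nominal algebra, and in permissive-nominal logic with "medium" support, an operation on models eliminates infinitely supported elements. He closes by asking what happens when the syntax and the semantics have different groups of permutations.

We study the extreme case, in which the models carry the full permutation action and the syntax is plain first-order logic. We take the models that can be given to an algorithm, namely the orbit-finite ones. These are finite or ω-categorical, so two of them satisfy the same sentences exactly when they are isomorphic. Here infinite support cannot simply be discarded. For example, the set of atoms is in bijection with the set of unordered pairs of atoms, but no such bijection has finite support.

Fix a countable structure 𝔸 of *atoms*. A *structure over* 𝔸 is a relational structure given by a first-order interpretation in 𝔸 with parameters. Its universe is a finite disjoint union of definable subsets of powers of 𝔸, modulo a definable equivalence, and its relations are definable. Over equality atoms these are the finitely supported orbit-finite structures of nominal set theory. The **isomorphism problem over 𝔸** asks whether two given structures over 𝔸 are isomorphic, with no restriction on the isomorphism.

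### Previous results

Keshvardoost, Klin, Lasota, Ochremiak and Toruńczyk [KKLOT] proved that the existence of a *finitely supported* isomorphism is decidable, for many choices of atoms. They state that the unrestricted problem is open even for equality atoms. The corresponding homomorphism problems were settled in [KLOT]. Cherlin and Hrushovski [CH, Chapter 8] derive effectivity results for stable homogeneous and related structures from a structure theory. That theory is relevant to equality atoms but does not cover ordered atoms or the Rado graph. We do not use it.

Bodirsky, Pinsker and Tsankov [BPT] proved that existential, existential positive and primitive positive definability are decidable for reducts of finitely bounded ordered homogeneous Ramsey structures. They asked about first-order definability. Bodirsky and Bodor [BB] related that question to isomorphism. Feller and Pinsker [FP] recently decided bi-definability of the *model-complete cores* of such reducts. They record first-order interdefinability as open, and ask about bi-definability of the reducts themselves.

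### New results

For a finite relational signature σ, let $B_\sigma$ be the Fraïssé limit of all finite linearly ordered σ-structures. Thus $B_\emptyset=(\mathbb Q,<)$. The pure set, the Rado graph, the random tournament and the random hypergraphs are each interpretable in some $B_\sigma$.

**Theorem A.** *Let 𝔸 be interpretable in some $B_\sigma$. The isomorphism problem over 𝔸 is decidable. It is also decidable whether a given 𝔸-definable relation on a structure $M$ over 𝔸 is first-order definable in $M$ without parameters. For equality atoms and for $(\mathbb Q,<)$, isomorphism is decidable in elementary time.*

This includes the infinite definable signatures allowed in [KKLOT]. The main ingredient holds much more generally.

**Theorem B.** *Let $B$ be an ordered homogeneous Ramsey structure in a finite relational signature with arities at most $k$, where $k\ge2$. Let $M$ be a structure on $B^d$ with $\mathrm{Aut}(B)$-invariant relations, and let $t$ be the number of $\mathrm{Aut}(B)$-orbits on $M^k$. Then every first-order formula is equivalent in $M$ to a $\Sigma_t$ formula.*

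Theorem A does not extend to that generality.

**Theorem C.** *There is a finitely bounded ordered homogeneous Ramsey structure 𝕌 over which the isomorphism problem is $\Pi^0_1$-complete. Moreover, given a finitely bounded ordered homogeneous Ramsey structure and two of its first-order reducts, it is undecidable whether the reducts are first-order interdefinable, and undecidable whether they are bi-definable.*

Here *finitely bounded* means that the age is described by finitely many forbidden substructures. *Bi-definable* means interdefinable after a bijection of the domains.

The proofs use canonical functions [BPT, BP]. Choosing a canonical function of least range is an idea from Mottet and Pinsker's work on cores [MP]. The sequences of maps in Section 5 are an effective form of Keisler's sandwiches [K].

## 2. Preliminaries

A $\Sigma_r$ formula has $r$ alternating blocks of quantifiers, possibly empty, the first being existential. A $\Pi_r$ formula is the negation of one. A partial map $f$ between structures *preserves* $\Sigma_r$ if every $\Sigma_r$ formula true of a tuple $a$ in its domain is true of $f(a)$. We use three standard facts.

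- A total map preserves $\Sigma_1$ exactly when it is an embedding.
- A total map preserves $\Sigma_{r+1}$ exactly when it preserves $\Pi_r$.
- In an ω-categorical structure, the set $\mathrm{tp}_r(a)$ of $\Sigma_r$ formulas true of $a$ is equivalent to one of its members, because there are finitely many definable relations of each arity.

Let $B$ be homogeneous in a finite relational signature. A *tuple set* over $B$ is a finite disjoint union of $\mathrm{Aut}(B)$-invariant subsets of powers $B^m$. These subsets are its *components*, and the largest $m$ is its *dimension*. Tuple sets are closed under finite products.

Invariant relations and maps on tuple sets are also called *equivariant*. They are given by quantifier-free formulas. First-order statements about them are decidable over $B_\tau$, uniformly in τ, by effective quantifier elimination. If $\tau\subseteq\tau'$, we identify $B_\tau$ with the corresponding reduct of $B_{\tau'}$. Equivariant data over $B_\tau$ are then equivariant over $B_{\tau'}$.

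Each $B_\tau$ is Ramsey [NR, AH]. The automorphism group of an ordered homogeneous Ramsey structure is extremely amenable: each of its continuous actions on a nonempty compact Hausdorff space has a fixed point [KPT].

Let $X,Y$ be tuple sets over $B_1,B_2$ respectively. A map $X\to Y$ is *canonical* if it sends finite tuples in the same $\mathrm{Aut}(B_1)$-orbit to tuples in the same $\mathrm{Aut}(B_2)$-orbit. We need the following form of the canonisation lemma [BP].

**Lemma 1.** *Suppose that $B_1$ is ordered and Ramsey. Let $\mathcal H$ be a family of finite partial maps $X\to Y$ closed under restriction, precomposition with $\mathrm{Aut}(B_1)$ and postcomposition with $\mathrm{Aut}(B_2)$. Suppose that every finite subset of $X$ is the domain of a member of $\mathcal H$. Then some canonical map $X\to Y$ has all its finite restrictions in $\mathcal H$.*

*Proof.* For finite $E\subseteq X$, the members of $\mathcal H$ with domain $E$ form a finite nonempty set modulo $\mathrm{Aut}(B_2)$. The inverse limit of these sets under restriction is compact and nonempty, and $\mathrm{Aut}(B_1)$ acts on it continuously. Take a fixed point.

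Choose representatives of this point along an increasing sequence of finite sets exhausting $X$. After adjusting by $\mathrm{Aut}(B_2)$, each extends the previous one. Their union is canonical because the point is fixed. ∎

## 3. Bounded alternation

*Proof of Theorem B.* Throughout, orbits are $\mathrm{Aut}(B)$-orbits. A canonical map $f:M\to M$ induces a map $f_*$ on the $t$ orbits of $M^k$, and $(fg)_*=f_*g_*$. By homogeneity, the orbit of a tuple is determined by the orbits of the $k$-tuples of its entries. Hence, if $f_*=g_*$, then $f(a)$ and $g(a)$ lie in the same orbit for every tuple $a$.

Let $\mathcal E_r$ be the monoid of canonical self-maps of $M$ that preserve $\Sigma_r$, and put
$$\rho_r=\min\{|\mathrm{im}\,f_*|: f\in\mathcal E_r\}.$$
Then $1\le\rho_1\le\dots\le\rho_{t+1}\le t$. Fix $r\le t$ with $\rho_r=\rho_{r+1}$.

Call a tuple $a$ *maximal* if $\mathrm{tp}_r(a)\subseteq\mathrm{tp}_r(b)$ implies equality, for every tuple $b$ of $M$ of the same length. A map preserving $\Sigma_r$ sends maximal tuples to maximal tuples. We will show that every tuple is maximal.

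*Step 1: a tuple of entries of a maximal tuple is maximal.* Let $c$ be maximal, with $\mathrm{tp}_r(c)$ generated by φ. Let $a=(c_{i_1},\dots,c_{i_n})$, and suppose $\mathrm{tp}_r(a)\subseteq\mathrm{tp}_r(b)$. The $\Sigma_r$ formula
$$\exists z\,\Big(\varphi(z)\wedge\bigwedge_j x_j=z_{i_j}\Big)$$
holds of $a$, hence of $b$. A witness for $b$ has the same $\Sigma_r$-type as $c$, by maximality. So $\mathrm{tp}_r(b)=\mathrm{tp}_r(a)$.

*Step 2: some $e\in\mathcal E_r$ sends every tuple to a maximal tuple.* Let $\mathcal H$ consist of the finite partial maps that preserve $\Sigma_r$ and have only maximal tuples in their range. If $a$ enumerates a finite set, choose a maximal $b$ with $\mathrm{tp}_r(a)\subseteq\mathrm{tp}_r(b)$. By Step 1, the map $a\mapsto b$ lies in $\mathcal H$. Apply Lemma 1.

*Step 3: every tuple is maximal.* Choose $u\in\mathcal E_{r+1}$ with $|\mathrm{im}\,u_*|=\rho_r$. The image of $(ueu)_*$ is contained in that of $u_*$. It has at least $\rho_r$ elements, because $ueu\in\mathcal E_r$. So $(ue)_*$ permutes $\mathrm{im}\,u_*$, and for some $m\ge1$,
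$$((ue)^m u)_*=u_*.$$
For any $a$, the tuple $(ue)^m u(a)$ is maximal by Step 2. It lies in the orbit of $u(a)$, so $u(a)$ is maximal. Since $u$ preserves both $\Sigma_r$ and $\Pi_r$, we have $\mathrm{tp}_r(u(a))=\mathrm{tp}_r(a)$. Hence $a$ is maximal.

It follows that a generator of $\mathrm{tp}_r(a)$ holds only of tuples with exactly that $\Sigma_r$-type. Every $\Pi_r$ formula is therefore equivalent to a finite disjunction of such generators. So the $\Sigma_r$-definable relations are closed under complement. They are also closed under intersection and projection, and so include all definable relations. ∎

**Corollary 2.** *Let $M$ and $t$ be as in Theorem B, and let $N$ be a countable structure in the same countable signature. Then $M\cong N$ if and only if some map $M\to N$ preserves $\Sigma_{t+2}$.*

*Proof.* Let $T$ be the set of $\Pi_{t+1}$ sentences true in $M$. The equivalence of a $\Pi_t$ formula with a $\Sigma_t$ formula is expressed by a $\Pi_{t+1}$ sentence. By Theorem B and induction on formulas, every formula is therefore equivalent to a $\Sigma_t$ formula modulo $T$. In particular, $T$ is complete.

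If a map $M\to N$ preserves $\Sigma_{t+2}$, then $N\models T$, so $N\cong M$ by ω-categoricity. The converse is immediate. ∎

## 4. Changing the atoms

Fix $B=B_\sigma$. We show that a canonical map into $B^d$ becomes equivariant once $B$ is replaced by a suitable copy. The first lemma is an effective version of the standard representation of orbits by least supports; compare [BKL].

**Lemma 3.** *Let ≈ be an equivariant equivalence relation on a tuple set $X$ over $B_\tau$. One can compute a tuple set $Y$ and an equivariant surjection $X\to Y$ with kernel ≈. The dimension of $Y$ is at most that of $X$, and $Y$ has at most as many components as $X$ has orbits.*

*Proof.* Every orbit of $X/{\approx}$ is the image of an orbit $O$ of $X$. We may identify $O$ with an orbit of strictly increasing $m$-tuples. Let $I$ be the set of indices $i$ such that $a\approx b$ implies $a_i=b_i$ for $a,b\in O$. It suffices to show that tuples in $O$ agreeing on $I$ are equivalent. Then $O/{\approx}$ is the projection of $O$ to $I$, and all the data are computable by first-order tests.

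First suppose that $a,a'\in O$ differ only at one index $i\notin I$. There is an automorphism $g$ with $ga\approx a$ and $ga_i\ne a_i$. All the tuples $g^na$ are equivalent to $a$. Since $g$ preserves the order, the points $g^{-n}a_i$ are distinct. So for large $n$, the tuple $b=g^na$ does not contain $a_i$.

Extend the finite structure on $a\cup b$ by a point $z$ immediately next to $a_i$, on the same side as $a'_i$. Prescribe its relations so that:

- $(a,z)$ has the type of $(a,a'_i)$;
- replacing $a_i$ by $z$ does not change the type of $(a,b)$.

These requirements agree where they overlap, since $a$ and $a'$ have the same type. Embed the resulting structure in $B_\tau$, fixing $a$ and sending $z$ to $a'_i$. The image $b^*$ of $b$ satisfies $a\approx b^*\approx a'$.

Next let $a,b\in O$ agree on $I$, and suppose that they are equal or have no other entries in common. Put $c_i=a_i$ for $i\in I$. For $i\notin I$, take a new point $c_i$ in the same gap between the $I$-entries as $a_i$, above all entries of $a$ and $b$ in that gap. Do this so that $c$ is increasing. Prescribe relations so that all the increasing tuples
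$$(a_1,\dots,a_i,c_{i+1},\dots,c_m),\qquad (b_1,\dots,b_i,c_{i+1},\dots,c_m)$$
lie in $O$. This is consistent, because each point occurs at only one index. It can be realised in $B_\tau$ with the new points outside any given finite set. Changing one entry at a time gives $a\approx c\approx b$.

For arbitrary $a,b$ agreeing on $I$, first apply this construction to the pair $(a,a)$. It replaces $a$ by an equivalent tuple sharing only its $I$-entries with $b$. Then apply it again. ∎

An *equivariant copy* of $B$ over $B_\tau$ is a structure isomorphic to $B$ whose universe is a tuple set over $B_\tau$ and whose relations are equivariant.

**Lemma 4.** *Let $D$ be a nonempty linearly ordered σ-structure with equivariant relations on a tuple set over $B_\tau$. One can compute $\tau'\supseteq\tau$, an equivariant copy $C$ of $B$ over $B_{\tau'}$, and an equivariant embedding $D\to C$. If $\sigma=\emptyset$, then $\tau'=\tau$.*

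*Proof.* Let $P$ be the ordered sum $B_\tau+\{0\}+B_\tau$. Order $C=D\times P$ lexicographically, and identify $D$ with $D\times\{0\}$. On $D$, keep the given relations.

Consider an $n$-ary symbol $R\in\sigma$ and a sequence $s$ of $n$ components of $C$, not all contained in $D$. Add to τ a new symbol $R_s$, whose arity is the sum of the dimensions of these components. On elements of these components, define $R(y_1,\dots,y_n)$ by applying $R_s$ to the concatenation of $y_1,\dots,y_n$. This defines τ′ and $C$.

We check the one-point extension property. Fix a finite $E\subseteq C$ and a cut of $E$. There are $e\in D$, one of the two copies of $B_\tau$ in $P$, and a nonempty open interval $J$ in that copy, such that $(e,b)$ lies in the cut for every $b\in J$.

Take $b$ outside the atoms occurring in $E$ and $e$. Distinct atomic σ-facts on $E\cup\{(e,b)\}$ involving $(e,b)$ are then given by distinct facts $R_s(\dots)$ involving $b$. By the extension property of $B_{\tau'}$, some such $b\in J$ gives these facts any prescribed truth values. Thus $C\cong B$. ∎

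**Lemma 5.** *Given a nonempty tuple set $X$ over $B_\tau$ and $d\ge1$, one can compute a finite list $\mathcal L(X)$ of triples $(\tau',C,g)$ as follows.*

- *In each triple, $\tau'\supseteq\tau$, the structure $C$ is an equivariant copy of $B$ over $B_{\tau'}$, and $g:X\to C^d$ is equivariant.*
- *For every canonical $h:X\to B^d$ there is a triple in the list such that, for every finite tuple $a$ from $X$, some isomorphism $B\to C$ sends $h(a)$ to $g(a)$.*

*Proof.* There are finitely many equivariant interpretations of the symbols $\{\approx,<\}\cup\sigma$ on $X\times\{1,\dots,d\}$. Keep those for which ≈ is a congruence and the quotient $D$ is linearly ordered by <. For each, use Lemmas 3 and 4 to embed $D$ in an equivariant copy $C$. Let $g(x)$ list the classes of $(x,1),\dots,(x,d)$.

Given a canonical $h$, pull back equality and the relations of $B$ along $(x,i)\mapsto h(x)_i$. The result is equivariant, so it is one of the interpretations considered. For the corresponding $g$, the tuples $h(a)$ and $g(a)$ have the same quantifier-free type. Homogeneity gives the isomorphism. ∎

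## 5. The algorithm

### Normal form

A *template* is a structure on $B^d$ with finitely many equivariant relations.

**Lemma 6.** *The isomorphism problem over any 𝔸 interpretable in $B$ reduces to the isomorphism problem for two templates with the same $d$.*

*Proof.* Composing interpretations, we may assume that $M$ and $N$ are structures over $B$, defined from a tuple of parameters $p$.

Suppose first that their common signature Ξ is an infinite definable set with bounded arities, as in [KKLOT]. Form a structure $\tilde M$ with three named parts: $B$, Ξ and the universe of $M$. Give it the relations of $B$, predicates naming the entries of $p$, and the graphs of the maps that present Ξ as a quotient of sets of $B$-tuples. For each arity $n$ occurring in Ξ, add the relation "ξ holds of $x_1,\dots,x_n$". This signature is finite.

An isomorphism $M\to N$ extends to an isomorphism $\tilde M\to\tilde N$. Conversely, an isomorphism $\tilde M\to\tilde N$ acts on $B$ and Ξ as some $\pi\in\mathrm{Aut}(B)$ fixing $p$. Composing with the action of $\pi^{-1}$ on $\tilde N$ makes it the identity on Ξ, and gives $M\cong N$.

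So assume that the signature is finite. Assume also that $M,N$ are nonempty, which can be tested. For $q$ in the orbit of $p$, let $M_q=X_q/{\approx_q}$ be the copy of $M$ defined from $q$. Consider the tuple set
$$Y=\{(b,q,x): b\in B,\ q\in\mathrm{Aut}(B)\cdot p,\ x\in X_q\}.$$
For all large $d$, there is an equivariant partial surjection $B^d\to Y$ with infinite fibres and with infinite complement of its domain. Indeed, if $Y$ has $c$ components, let the number of distinct entries among the first $c+1$ coordinates select a component, leaving the value $c+1$ unused. Read the element from the subsequent coordinates.

Pull back to $B^d$ the relation "same $(b,q)$". Within each of its classes, pull back $\approx_q$ and the relations of $M_q$. The resulting template $M^\circ$ consists of countably infinitely many copies of $M$, with each element replaced by a countably infinite ≈-class, together with infinitely many unrelated points. Hence $M^\circ\cong N^\circ$ exactly when $M\cong N$. ∎

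### Testing preservation

For a template $M$ and a structure $C\cong B$, let $M[C]$ be the structure defined on $C^d$ by the same quantifier-free formulas.

A *renaming* is a map $C^d\to C'^d$ induced coordinatewise by an embedding $C\to C'$. Equivalently, it is a map preserving the quantifier-free types of concatenated tuples. To see the equivalence, recover the embedding from the diagonal of $C^d$. By homogeneity, a renaming is an elementary map $M[C]\to M[C']$. For an equivariant map, being a renaming is a first-order condition, and so is decidable.

**Lemma 7.** *Let $M,N$ be templates, let $C,C'$ be equivariant copies of $B$ over $B_\tau$, and let $f:M[C]\to N[C']$ be equivariant. For $r\ge1$, the following are equivalent.*

1. *The map $f$ preserves $\Sigma_{r+1}$.*
2. *For some $(\tau',C'',g)\in\mathcal L(C'^d)$, the map $g:N[C']\to M[C'']$ preserves $\Sigma_r$, and $gf$ is a renaming.*

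*Proof.* Assume (2). A $\Pi_r$ formula true of $a$ is true of $gf(a)$. It is therefore true of $f(a)$, since $g$ preserves its negation. So $f$ preserves $\Pi_r$, and hence $\Sigma_{r+1}$.

Assume (1). Let $\mathcal H$ consist of the finite partial maps $h:N[C']\to M[B]$ such that:

- $h$ preserves $\Sigma_r$;
- whenever $hf(a)$ is defined, its quantifier-free type in $B$ equals that of $a$ in $C$.

This family has the closure properties required by Lemma 1. For precomposition, note that $\mathrm{Aut}(B_\tau)$ acts by automorphisms on $C$ and $C'$, and commutes with $f$.

Enumerate a finite subset of $N[C']$ as $(f(a),b)$, where the entries of $b$ lie outside the image of $f$. Let $\varphi(x,y)$ generate its $\Sigma_r$-type. The $\Sigma_r$ formula $\exists y\,\varphi$ holds of $f(a)$. Since $f$ preserves $\Pi_r$, it also holds of $a$, say with witness $c$. The map $(f(a),b)\mapsto(a,c)$, followed by an isomorphism $C\to B$, lies in $\mathcal H$.

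Lemma 1 now gives a canonical map with all finite restrictions in $\mathcal H$. The corresponding triple from Lemma 5 satisfies (2). ∎

*Proof of Theorem A.* Lemma 7 decides, by recursion on $r$, whether an equivariant map preserves $\Sigma_r$. Each step examines a finite list and exchanges the roles of $M$ and $N$. The case $r=1$ is the first-order test for being an embedding.

Now let $M,N$ be templates, and compute $t$ as in Theorem B. We claim that
$$M\cong N\iff g:M\to N[C]\text{ preserves }\Sigma_{t+2}\text{ for some }(\tau,C,g)\in\mathcal L(B^d).$$
The implication from right to left is Corollary 2. For the other, apply Lemma 1 to the finite partial maps $M\to N$ preserving $\Sigma_{t+2}$, and then apply Lemma 5. With Lemma 6, this proves decidability.

For definability, a relation $R$ is definable in $M$ exactly when it is $\mathrm{Aut}(M)$-invariant. This fails exactly when $(M,a)\cong(M,b)$ for some $a\in R$ and $b\notin R$. It suffices to test representatives $a,b$ of the finitely many orbits of the stabiliser in $\mathrm{Aut}(B)$ of the parameters. Their entries can be named by unary predicates.

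For the time bound, let $\sigma=\emptyset$, so that the base is always $(\mathbb Q,<)$. The reduction in Lemma 6 is elementary. The recursion has depth $t+2$, where $t\le(2d)^{2d}$. Let $m_i$ bound the dimension, and $c_i$ the number of components, of the copies at depth $i$. Since $\mathbb Q^m$ has at most $m^m$ orbits, Lemmas 3–5 allow us to take $m_0=c_0=1$ and
$$m_{i+1}=dm_i+1,\qquad c_{i+1}=3d\,c_i^{\,d}(dm_i)^{dm_i}.$$
So $m_i$ and $\log c_i$ are at most $(d+1)^{O(i)}$. Constructing each list and performing each test takes time elementary in these bounds and the input size. The whole recursion therefore takes elementary time. ∎

Unwinding the recursion shows exactly how infinite support is eliminated.

**Corollary 8.** *Two templates $M,N$ are isomorphic if and only if, over some $B_\tau$, there are equivariant copies $C_i$ of $B$ and a sequence of $t+2$ equivariant embeddings*
$$M[C_0]\to N[C_1]\to M[C_2]\to N[C_3]\to\cdots$$
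*in which the composite of any two consecutive maps is a renaming.*

## 6. Undecidability

We build atoms in which certain neighbourhoods $F_x$ cannot contain a hidden path from a start point to an end point. If a path encodes an incorrect computation, a visible constraint already prevents a neighbourhood from containing it. So the hidden restriction affects the visible structure only when a correct accepting computation exists.

### 6.1 Computations

Fix a finite alphabet Γ, a map $\delta:\Gamma^3\to\Gamma$, and a letter $h$ with $\delta(\alpha,h,\beta)=h$ for all α, β. For a word $w=w_1\dots w_m$ with $m\ge3$, define
$$c_1(i)=w_{\min(i,m)},\qquad c_{j+1}(1)=c_j(1),$$
$$c_{j+1}(i)=\delta\big(c_j(i-1),c_j(i),c_j(i+1)\big)\quad(i\ge2).$$
Call $w$ *accepted* if $c_j(2)=h$ for some $j$.

We choose these data so that acceptance is $\Sigma^0_1$-complete. This is the usual simulation of a universal Turing machine that has an end marker in cell 1 and returns to cell 2 to halt. We may assume that $|\Gamma|$ is a power of two. Unconstrained unary and binary relations then encode arbitrary labels $\lambda(v)\in\Gamma$ and $\gamma(v,v')\in\Gamma$.

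Consider a labelled structure with a binary relation $G$ and unary predicates Start and End. A tuple $u=(a,b,c,d,e)$ is an *error* if $G(a,b)$, $G(b,c)$ and $G(d,e)$ hold, and at least one of the following fails:

1. $\gamma(b,e)=\delta(\gamma(a,d),\gamma(b,d),\gamma(c,d))$.
2. If Start$(a)$, then $\gamma(a,e)=\gamma(a,d)$.
3. If Start$(d)$, then $\gamma(y,d)=\lambda(y)$ for $y\in\{a,b,c\}$.
4. If Start$(a)$ and End$(e)$, then $\gamma(b,d)=h$.

Being an error is a quantifier-free condition. Every entry of an error lies on a $G$-edge.

### 6.2 Two amalgamation classes

The letter $u$ now always denotes a 5-tuple. Subscripts denote sections of relations. For example, $F_x=\{v:F(x,v)\}$ and $W_{x,u}=\{v:W(x,u,v)\}$.

The *visible class* $\mathcal V$ consists of the finite structures with relations <, Start, End, $F(x,v)$, $S(u,v,v')$ and $W(x,u,v)$ that satisfy the following.

- **(V1)** The relation < is a linear order, Start and End are disjoint, and each $S_u$ is contained in <.
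- **(V2)** If $u\notin F_x^5$, then $W_{x,u}=\emptyset$. If $u\in F_x^5$, then $\mathrm{Start}\cap F_x\subseteq W_{x,u}\subseteq F_x\setminus\mathrm{End}$, and $W_{x,u}$ is closed under following $S_u$-edges inside $F_x$.

The class $\mathcal K$ consists of the expansions of these structures by labels λ, γ, binary relations $G,L,I,O$, and a ternary relation $v\prec_x v'$, that satisfy the following.

- **(K1)** $G$ is contained in <. There are no $p,v,v'$ with $L(p,v)$, $G(v,v')$ and $L(v',p)$.
- **(K2)** Each $\prec_x$ is a transitive relation on $F_x$ that contains $G\cap F_x^2$ and is contained in <. The sets $I_x,O_x\subseteq F_x$ are disjoint. The set $I_x$ contains $\mathrm{Start}\cap F_x$ and is upward closed under $\prec_x$. The set $O_x$ contains $\mathrm{End}\cap F_x$ and is downward closed under $\prec_x$.
- **(K3)** If $u\in F_x^5$ is an error, then $W_{x,u}$ is upward closed under $\prec_x$, contains $I_x$, and is disjoint from $O_x$.

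Both classes are defined by finitely many universal sentences.

The *visible part* of a member of $\mathcal K$ is obtained by replacing $S_u$ with $S_u\cup G$ for every error $u$, and then forgetting the extra symbols. By (K2) and (K3), it lies in $\mathcal V$.

Conversely, every member of $\mathcal V$ has a *trivial expansion* in $\mathcal K$, with any chosen labels. Take $G$, $L$ and ≺ empty, $I_x=\mathrm{Start}\cap F_x$, and $O_x=\mathrm{End}\cap F_x$.

**Lemma 9.** *Both classes have strong amalgamation. In $\mathcal K$, the amalgam can carry any linear order extending the two given orders, and needs no new $G$- or $L$-edges.*

*Proof.* Let $E_1,E_2\in\mathcal K$ intersect in a common substructure $E_0$. Choose the linear order. Take unions of Start, End, $F,S,G,L$ and the relations encoding labels. Then (V1) holds. So does (K1), since the points of a forbidden triangle would all lie on one side.

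For $x\notin E_0$, the set $F_x$ lies on the same side as $x$, and we keep all data indexed by $x$.

Let $x\in E_0$. Take $\prec_x$ to be the transitive closure of the union of the two given relations. It restricts to the given relation on each side, since a path can change sides only in $E_0$. Take unions for $I_x$ and $O_x$. These are disjoint and closed in the required directions under both generating relations, so (K2) holds.

For $u\in F_x^5$, define $W_{x,u}$ by cases.

- If $u$ lies in $E_0$, take the union of the two given sets. Each closure condition holds because it holds on each side.
- Suppose that $u$ lies in $E_i$ but not in $E_0$, with given set $W^i$. If $u$ is not an error, take $W^i\cup(\mathrm{Start}\cap F_x)$. If $u$ is an error, take the upward closure of $W^i\cup I_x$, which avoids the downward closed set $O_x$. In both cases the new set meets $E_i$ in $W^i$, and all $S_u$-edges lie in $E_i$.
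- If $u$ lies in neither side, then $S_u$ is empty. Take $I_x$.

In each case (V2) and (K3) hold, and the structures on $E_1,E_2$ are unchanged. For $\mathcal V$, amalgamate trivial expansions and take the visible part. ∎

Let 𝕌 and $V$ be the Fraïssé limits of $\mathcal K$ and $\mathcal V$.

### 6.3 The Ramsey property

A relational structure is *irreducible* if any two distinct points occur together in a tuple of some relation. A *homomorphism-embedding* is a homomorphism that is an embedding on each irreducible substructure. We use the following case of [HN, Theorem 2.11], in which the ambient Ramsey class consists of all finite ordered structures in the signature.

> Let $\mathcal K$ be a hereditary class of finite linearly ordered relational structures with strong amalgamation. Suppose that for every finite ordered structure $C_0$ there is an $n$ such that a finite structure $C$ has a homomorphism-embedding into a member of $\mathcal K$ whenever:
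>
> (a) $C$ has a homomorphism-embedding into $C_0$;
>
> (b) every irreducible substructure of $C$ is in $\mathcal K$;
>
> (c) every substructure of $C$ with at most $n$ points has a homomorphism-embedding into a member of $\mathcal K$.
>
> Then $\mathcal K$ is Ramsey.

**Lemma 10.** *The structure 𝕌 is Ramsey.*

*Proof.* Put $n=|C_0|+6$, and let $C$ satisfy (a)–(c). Call a set of pairwise <-comparable points a *chain*. By (b), the chains are exactly the irreducible subsets.

The entries of any tuple in a relation form a chain. So (b) shows that $G$, $S_u$ and $\prec_x$ are contained in <, that Start and End are disjoint, and that (K1) holds. It also shows that $\prec_x$, $I_x$, $O_x$ and $W_{x,u}$ involve only points of $F_x$, that $W_{x,u}$ is empty unless $u\in F_x^5$, and that $I_x$ and $O_x$ contain the required Start and End points.

By (a), the relation < is acyclic, and its directed paths have at most $|C_0|$ points. Extend it to a linear order. Below, "chain" still refers to the original relation.

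An *$x$-step* is an edge of $\prec_x$ or of $G\cap F_x^2$. Replace $\prec_x$ by the transitive closure of the $x$-steps. Close $I_x$ upward and $O_x$ downward. For $u\in F_x^5$, enlarge $W_{x,u}$ as follows.

- If the entries of $u$ do not form a chain, then $S_u$ and $W_{x,u}$ are empty. Take the new $I_x$.
- If they form a chain and $u$ is not an error, close $W_{x,u}\cup(\mathrm{Start}\cap F_x)$ under $S_u$-edges inside $F_x$.
- If they form a chain and $u$ is an error, close $W_{x,u}\cup I_x$ under those edges and under $x$-steps.

All closure conditions now hold. The result lies in $\mathcal K$, and the identity is a homomorphism-embedding into it, unless one of the following happens:

1. $I_x$ meets $O_x$.
2. For a chain $u$, the set $W_{x,u}$ meets End, or $u$ is an error and $W_{x,u}$ meets $O_x$.
3. A new ≺-, $I$-, $O$- or $W$-fact has been added on a chain.

Each event is witnessed in $C$ by $x$, possibly a chain $u$, and one directed <-path. These comprise at most $n$ points. By (c), the witnessing substructure has a homomorphism-embedding into some $K\in\mathcal K$. This map preserves all the positive facts used. It also preserves whether the chain $u$ is an error.

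In cases 1 and 2, the image violates the axioms of $K$. In case 3, those axioms force the image of the new fact to hold in $K$. The map is an embedding on chains, so the fact already held in $C$. Thus none of the three events occurs. ∎

### 6.4 The reduction

Given $w=w_1\dots w_m$, choose parameters $p_1<\dots<p_m$ in 𝕌 on which no relation other than < holds. Put $s(j)=\min(j+1,m)$. Say that an atom $v$ has *level* $i\in\{1,\dots,m\}$ if:

- $p_1<v<p_2$ and $\lambda(v)=w_i$;
- for every $j$, we have $L(p_j,v)\iff j=i$, and $L(v,p_j)\iff s(j)\ne i$;
- Start$(v)$ implies $i=1$, and End$(v)$ implies $i=m$.

Let $D_w$ be the set of atoms that have a level. Let $M_w$ be the visible part of 𝕌 restricted to $D_w$. Its quantifier-free definition is computable from $w$. By (K1), a $G$-edge in $D_w$ leads from level $i$ to level $s(i)$.

**Lemma 11.** *The word $w$ is accepted if and only if $D_w$ contains a $G$-path from Start to End with no error among its vertices. If so, the path can be chosen with no $S$-facts among its vertices.*

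*Proof.* Let $v_1,\dots,v_n$ be such a path. Then $v_i$ has level $\min(i,m)$, so $n\ge m$ and $\lambda(v_i)=c_1(i)$. Apply the conditions of Section 6.1 to the tuples $(v_{i-1},v_i,v_{i+1},v_j,v_{j+1})$. By induction on $j$, conditions 1–3 give
$$\gamma(v_i,v_j)=c_j(i)\qquad\text{whenever } i+j\le n+1.$$
Condition 4 then gives $c_{n-1}(2)=h$.

Conversely, if $w$ is accepted, choose $n\ge m$ with $c_{n-1}(2)=h$. Extend the parameters by points $v_1<\dots<v_n$ between $p_1$ and $p_2$. Let $G$ be the successor relation on these points. Put $\mathrm{Start}=\{v_1\}$, $\mathrm{End}=\{v_n\}$ and $\gamma(v_i,v_j)=c_j(i)$. Give $v_i$ the label and the $L$-edges required for level $\min(i,m)$. Leave all other relations empty.

This structure has no errors and lies in $\mathcal K$. It therefore embeds in 𝕌 over the parameters. ∎

**Lemma 12.** *Let $E\subseteq D_w$ be finite, and let $E\cup\{z\}\in\mathcal K$ extend the structure induced by 𝕌 on $E$. Suppose that $z$ lies on no $G$- or $L$-edge. Suppose also that $\lambda(z)=w_m$ if End$(z)$, and $\lambda(z)=w_1$ otherwise. Then $z$ can be realised in $D_w$ over $E$. Consequently, the age of $M_w$ is $\mathcal V$.*

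*Proof.* By Lemma 9, amalgamate with the parameters over $E$, placing $z$ between $p_1$ and $p_2$. Add the $L$-edges that give $z$ level $m$ or level 1, respectively.

Since $z$ lies on no $G$-edge, a new forbidden triangle would require a $G$-edge between two parameters. There is none. So the structure remains in $\mathcal K$, and embeds in 𝕌 over $E$ and the parameters.

For the last statement, realise a suitably labelled trivial expansion one point at a time. ∎

**Proposition 13.** *$M_w\cong V$ if and only if $w$ is not accepted.*

*Proof.* Suppose that $w$ is accepted. Take the path $v_1,\dots,v_n$ from Lemma 11, with no $S$-facts. It has no errors, so its visible part also has no $S$-facts. That visible part therefore has an extension in $\mathcal V$ by a point $z$ with
$$F_z=\{v_1,\dots,v_n\},\qquad W_{z,u}=\{v_1\}\quad(u\in F_z^5).$$
No atom realises $z$, since (K2) would force $v_n\in I_z\cap O_z$. So $M_w$ lacks the extension property of $V$.

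Now suppose that $w$ is not accepted. We verify the one-point extension property. Let $E\subseteq D_w$ be finite, and let $E'=E\cup\{z\}\in\mathcal V$ extend its visible part. We extend the structure that 𝕌 induces on $E$ to a member of $\mathcal K$ whose visible part is $E'$.

Copy <, Start, End, $F$ and $W$ from $E'$. Also copy the $S$-facts involving $z$, keeping the original $S$-facts of 𝕌 on $E$. Add no $G$- or $L$-edges, and label $z$ as in Lemma 12. No error contains $z$, so the visible part is exactly $E'$. Conditions (V1), (V2) and (K1) hold.

For $x\in E$, keep $\prec_x$ unchanged. Put $z$ in $I_x$ exactly when $z\in\mathrm{Start}\cap F_x$, and in $O_x$ exactly when $z\in\mathrm{End}\cap F_x$. Then (K2) and (K3) hold for $x$.

For $x=z$, let $\prec_z$ be the transitive closure of $G\cap F_z^2$. Let $I_z$ be the upward closure of $\mathrm{Start}\cap F_z$, and let $O_z$ be the downward closure of $\mathrm{End}\cap F_z$.

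If $u\in F_z^5$ is an error, the relation $S_u$ of $E'$ contains $G$. By (V2) in $E'$, the set $W_{z,u}$ is then upward closed under $\prec_z$, contains $I_z$, and avoids $O_z$. This is (K3).

It remains to show that $I_z\cap O_z=\emptyset$. Otherwise, $F_z$ contains a $G$-path from Start to End. This path has at least one edge, so it avoids $z$ and lies in $D_w$. By Lemma 11, its vertices contain an error $u$. But then $W_{z,u}$ contains $I_z$ and avoids $O_z$, a contradiction.

Thus the extension lies in $\mathcal K$, and Lemma 12 realises it in $D_w$. ∎

*Proof of Theorem C.* The structure 𝕌 is finitely bounded, ordered and homogeneous, and it is Ramsey by Lemma 10. Fix a word $w^0$ that is not accepted. By Proposition 13,
$$M_w\cong M_{w^0}\iff w\text{ is not accepted}.$$
So isomorphism is $\Pi^0_1$-hard. It lies in $\Pi^0_1$ because non-isomorphism is witnessed by a first-order sentence, and the theory of 𝕌 with named parameters is decidable.

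For the remaining statements, choose the parameters for $w^0$ above those for $w$, with no other relations between them. Then $D_w$ and $D_{w^0}$ are disjoint. Expand 𝕌 by all relations obtained by substituting parameters into atomic formulas, including equality. Call the result $\mathbb U^*$.

This structure is homogeneous. It is Ramsey because naming constants preserves the Ramsey property of ordered homogeneous structures [BPT]. A finite structure embeds in $\mathbb U^*$ exactly when it consistently describes a member of $\mathcal K$ on its points together with the parameters. This is a finite universal condition, so bounds for $\mathbb U^*$ are computable from $w$.

Let $Q$ be the reduct of $\mathbb U^*$ carrying the unions of the corresponding relations of $M_w$ and $M_{w^0}$, together with the relation $D_w^2\cup D_{w^0}^2$. The set $D_w$ is definable in $Q$ exactly when no automorphism exchanges the two classes. This holds exactly when $M_w\not\cong M_{w^0}$. So $Q$ and $(Q,D_w)$ are interdefinable if and only if $w$ is accepted.

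Finally, let $P_w$ be the reduct of $\mathbb U^*$ carrying the relations of $M_w$ and the predicate $D_w$. It is the disjoint union of $M_w$ and an infinite pure set, with the parts named. Define $P_{w^0}$ in the same way. If $w$ is not accepted, then $P_w\cong P_{w^0}$.

If $w$ is accepted, then $M_w$ has age $\mathcal V$ but is not isomorphic to $V$, so it is not homogeneous. Its automorphism group therefore has at least as many orbits on $n$-tuples as that of $V$ for every $n$, and strictly more for some $n$. The same holds for $P_w$ compared with $P_{w^0}$, so these two reducts are not bi-definable. ∎

**Remark.** Theorem C settles the definability problem in its uniform form, with the base structure as part of the input, as in [FP]. The proof also settles it for the single structure 𝕌 when formulas may contain parameters. It does not settle the version in [BPT] with one fixed base and no parameters, except for the bases covered by Theorem A. That version is decidable for any base with finitely many reducts up to interdefinability, so a negative answer would refute Thomas's conjecture that this number is always finite.
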